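\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\operatorname{PGL}}

\title{On the Boutin--Kemper Theorem for Configurations of Points in
$\PP^2$: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\Sigma_n \times \PGL_3$ act on $n$-tuples of points of $\PP^2$
  over an infinite field. Boutin and Kemper proved that the invariant
  field is generated by the joint distribution of two explicit
  five-point invariants, and hence that this distribution determines a
  generic configuration. We give a short, elementary proof of both
  statements. It needs neither computer algebra nor the ideal of
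  relations between the cross-ratios. The case of five points is
  settled by counting monomials, and the general case then follows from
  unique factorization.
\end{abstract}

\section*{Introduction}

Two photographs of a flat object differ by a projective transformation.
If the object is recorded as a finite set of points, one usually does
not know which point in one picture belongs to which point in the other.
Comparing the pictures therefore calls for functions of
$P_1,\ldots,P_n \in \PP^2$ that are invariant under both the projective
group $\PGL_3$ and the symmetric group $\Sigma_n$.

Boutin and Kemper~\cite{BK} attach two numbers to any five of the
points: the sum~$a$ of the squares and the sum~$b$ of the fourth powers
of their cross-ratios. Their main theorem~\cite[Theorem~3.3]{BK} says
that the coefficients of a polynomial recording the multiset of all
pairs $(a,b)$ generate the invariant field of $\Sigma_n \times \PGL_3$,
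over every infinite field of characteristic other than~2. It follows
that a generic configuration can be reconstructed from this
multiset~\cite[Corollary~3.5]{BK}.

Their proof, the only one of the full theorem known to us, begins with a
study of the relations between the cross-ratios. For $n = 5$ it combines
a Magma computation with a classification of those permutations of the
30 cross-ratios which preserve the relations. For larger~$n$ it adds a
combinatorial analysis of the 5-subsets and 6-subsets of
$\{1,\ldots,n\}$. Two later papers treat closely related questions
over~$\mathbb{C}$. Abdesselam~\cite{Abdesselam}, answering a question of
Beauville, uses Maple to reconstruct five points on a line from the
$j$-invariants of their 4-subsets. Feler~\cite{Feler}, following work of
Lin, studies equivariant self-maps of configuration spaces by asking
when a quotient of two cross-ratios is again a cross-ratio.

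We keep the plan of~\cite{BK}, which is to treat five points first and
then use Galois theory, but replace the core of both steps.
Section~\ref{sCross} proves the two facts about cross-ratios that we
need. Both are in~\cite{BK}; the second, obtained there through a long
case analysis, gets a proof of a few lines. In Section~\ref{sFive} we
count monomials to show that the field of projective invariants of five
points has degree at most 224 over $K(a,b)$. This degree is a multiple
of $|\Sigma_5| = 120$, so it equals 120, and no invariant ever has to be
expressed in terms of $a$ and~$b$. The idea of getting below twice the
group order was used for linear actions by Kemper~\cite{Kemper}, and
bounding a field degree by a dimension count is a classical device. In
Section~\ref{sGeneral} we read off the required permutation of the $n$
points directly from the first indices of the cross-ratios, which makes
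the analysis of subsets unnecessary. This yields the main theorem
(Theorem~\ref{tMain}) and the reconstruction result
(Corollary~\ref{cReconstruct}). A closing remark proves the variant for
characteristic~2, which in~\cite{BK} rests on a further Magma
computation. No result of the cited papers is assumed.

\section{The first fundamental theorem and products of cross-ratios}
\label{sCross}

Throughout, $K$ is an infinite field, $\PP^2 = \PP^2(K)$, and
$\PGL_3 = \PGL_3(K)$. We assume $n \ge 5$, since for smaller~$n$ there
is a dense orbit and all invariants are constant. A configuration
$P = (P_1,\ldots,P_n)$ is in \emph{general position} if no three of its
points lie on a line. Let $x_{i,0},x_{i,1},x_{i,2}$ be homogeneous
coordinates on the $i$-th factor of $(\PP^2)^n$, let
$K(\underline{x})_0$ be the function field of $(\PP^2)^n$, and put
\[
N := K(\underline{x})_0^{\PGL_3}.
\]
The group $\Sigma_n$ acts on $N$ by permuting indices, and the field we
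are after is $N^{\Sigma_n} = K(\underline{x})_0^{\Sigma_n\times\PGL_3}$.

The \emph{bracket} $[i,j,k]$ is the determinant of the coordinate
vectors of the points $i,j,k$. Five distinct indices define the
\emph{cross-ratio}
\begin{equation} \label{eqC}
  c = c_{i,j,k,l,m} := \frac{[i,j,k]\,[i,l,m]}{[i,j,l]\,[i,k,m]} \in N.
\end{equation}
Brackets are irreducible polynomials, and brackets on different 3-sets
are not proportional. So the function~$c$ determines the set $B(c)$ of
the four 3-sets in~\eqref{eqC}. We call their only common index~$i$ the
\emph{center} of~$c$, and their union the \emph{support} of~$c$.
Deleting the center from the members of $B(c)$ leaves the edges of a
4-cycle.

The first lemma is standard; in~\cite{BK}, part~(a) is attributed to
Olver.

\begin{lemma} \label{lFirst}
  \begin{enumerate}
  \item[(a)] The cross-ratios generate $N$ over $K$.
  \item[(b)] Two configurations in general position on which all
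    cross-ratios agree lie in the same $\PGL_3$-orbit.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $P$ in general position, choose vectors $v_i$ representing the
  $P_i$ such that $v_4 = v_1+v_2+v_3$. Passing to the basis
  $v_1,v_2,v_3$ moves $P$ into the affine space $A \cong K^{2(n-4)}$ of
  all configurations
  \begin{equation} \label{eqNormal}
    (1:0:0),\ (0:1:0),\ (0:0:1),\ (1:1:1),\
    (1:\xi_5:\eta_5),\ \ldots,\ (1:\xi_n:\eta_n).
  \end{equation}
  On $A$ we have $c_{3,2,4,r,1} = \xi_r$ and $c_{2,3,4,r,1} = \eta_r$.
  This gives~(b).

  Let $f \in N$. As $K$ is infinite, $f$ is defined at some
  configuration in general position, and so, by invariance, at some
  point of~$A$. Thus $f|_A$ is a rational function of the $\xi_r$ and
  $\eta_r$. The same rational function of the $c_{3,2,4,r,1}$ and
  $c_{2,3,4,r,1}$ agrees with~$f$ on a non-empty open subset of
  $(\PP^2)^n$, again by invariance, and therefore equals~$f$.
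\end{proof}

Cancelling brackets shows that for six distinct indices
\begin{equation} \label{eqProduct}
  c_{i,j,k,l,m} = c_{i,r,k,l,m} \cdot c_{i,j,k,l,r}.
\end{equation}
The next lemma, a form of~\cite[Lemma~1.5(c)]{BK}, says that the common
center in such an identity is forced.

\begin{lemma} \label{lCenter}
  Let $c,c',c''$ be cross-ratios with $c = c'c''$. If $c$ and $c'$ have
  different supports, then they have the same center.
\end{lemma}

\begin{proof}
  Comparing exponents of brackets modulo~2 shows that $B(c'')$ is the
  symmetric difference of $B(c)$ and $B(c')$. Hence $B(c)$ and $B(c')$
  share exactly two members. Suppose that the centers $i$ of~$c$ and
  $i'$ of~$c'$ differ. Then the shared members have the form
  $\{i,i',k\}$ and $\{i,i',l\}$, and the two supports are
  $\{i,i',k,l,m\}$ and $\{i,i',k,l,m'\}$ with $m \ne m'$. Completing the
  two 4-cycles, we find
  \[
  B(c'') = \bigl\{\{i,k,m\},\ \{i,l,m\},\ \{i',k,m'\},\
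  \{i',l,m'\}\bigr\}.
  \]
  No index lies in all four of these sets, although $c''$ has a center.
  This is a contradiction.
\end{proof}

\section{The case of five points} \label{sFive}

Let $n = 5$. By the proof of Lemma~\ref{lFirst}, restriction to the
configurations~\eqref{eqNormal} identifies $N$ with the rational
function field $K(x,y)$, where $P_5 = (1:x:y)$. There
\begin{gather*}
  [1,2,5] = y, \qquad [1,3,5] = -x, \qquad [1,4,5] = y-x, \\
  [2,4,5] = 1-y, \qquad [3,4,5] = x-1,
\end{gather*}
and the other five brackets are $\pm 1$. For each center~$i$, the three
ways of splitting the remaining indices into pairs give three products
$[i,j,k][i,l,m]$. Up to sign, they are
\begin{equation} \label{eqTable}
  \begin{array}{c|ccc}
    i = 1 & x & y & x-y \\
    i = 2 & 1 & y & y-1 \\
    i = 3 & 1 & x & x-1 \\
    i = 4 & x-1 & y-1 & x-y \\
    i = 5 & x(y-1) & y(x-1) & x-y
  \end{array}
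\end{equation}
So there are 30 cross-ratios: up to sign, they are the quotients of two
different entries from one row. Each arises from four orderings of the
indices.

\begin{lemma} \label{lDegree}
  Let $a,b \in N$ be algebraically independent over $K$, and assume that
  they are polynomials in the cross-ratios of degrees at most~$2$
  and~$4$, respectively. Then $[N : K(a,b)] \le 224$.
\end{lemma}

\begin{proof}
  Let $V_d \subseteq K[x,y]$ be spanned by the monomials $x^p y^q$ with
  $p,q \le 4d$ and $p+q \le 6d$. Then $V_d V_e \subseteq V_{d+e}$ and
  \[
  \dim V_d = (4d+1)^2 - d(2d+1) = 14d^2+7d+1.
  \]
  The polynomial $\Delta := xy(x-1)(y-1)(x-y)$ has degree~3 in each
  variable and total degree~5, so it lies in $V_1$. Every entry
  of~\eqref{eqTable} divides $\Delta$ and has degree at most~1 in each
  variable, and the total degrees within a row differ by at most~1.
  Hence $\Delta c \in V_1$ for every cross-ratio~$c$, and so
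  $\Delta^2 a \in V_2$ and $\Delta^4 b \in V_4$.

  Let $u_1,\ldots,u_r \in N$ be linearly independent over $K(a,b)$.
  After multiplication by a common denominator, they all lie in
  some~$V_e$. For each positive integer~$t$, the $r(t+1)^2$ elements
  \[
  \Delta^{4t} a^p b^q u_k \qquad
  (p,q \ge 0,\quad p+2q \le 2t,\quad 1 \le k \le r)
  \]
  lie in $V_{4t+e}$ and are linearly independent over~$K$. Therefore
  \[
  r(t+1)^2 \le \dim V_{4t+e} = 224\,t^2 + O(t),
  \]
  and letting $t$ grow gives $r \le 224$.
\end{proof}

From now until Remark~\ref{rTwo}, the characteristic of $K$ is different
from~2. The invariants of Boutin and Kemper are
\[
a := \sum_{\pi \in \Sigma_5} c_{\pi(1),\ldots,\pi(5)}^2
\qquad\text{and}\qquad
b := \sum_{\pi \in \Sigma_5} c_{\pi(1),\ldots,\pi(5)}^4 .
\]

\begin{lemma} \label{lIndependent}
  The invariants $a$ and $b$ are algebraically independent over $K$.
\end{lemma}

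\begin{proof}
  We expand in Laurent series in~$x$ over $K(y)$, and write
  $z := y/(y-1)$. Exactly six cross-ratios have a pole at $x = 0$, two
  from each of the rows 3, 1 and~5 of~\eqref{eqTable}. Their leading
  terms are $\pm 1/x$, $\pm y/x$ and $\pm z/x$, respectively. So the
  leading terms of $a$ and~$b$ are
  \[
  a_0 = 8\,(1+y^2+z^2)\,x^{-2} \qquad\text{and}\qquad
  b_0 = 8\,(1+y^4+z^4)\,x^{-4}.
  \]
  The quotient $8b_0/a_0^2$ lies in $K(y)$. It is not constant, because
  its expansion at $y = 0$ begins with $1-4y^2$. Hence $y$, and then
  also~$x$, is algebraic over $K(a_0,b_0)$, so $a_0$ and $b_0$ are
  algebraically independent. If a non-zero polynomial vanished at
  $(a,b)$, then its part of highest weight, for the weights 2 and~4,
  would vanish at $(a_0,b_0)$. Thus there is no such polynomial.
\end{proof}

\begin{theorem} \label{tFive}
  For $n = 5$ we have $N^{\Sigma_5} = K(a,b)$, and $N$ is Galois of
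  degree~$120$ over this field.
\end{theorem}

\begin{proof}
  A permutation $\pi$ sends cross-ratios with center~$i$ to cross-ratios
  with center $\pi(i)$. So $\Sigma_5$ acts faithfully, and
  $N/N^{\Sigma_5}$ is Galois of degree~120. Lemmas~\ref{lDegree}
  and~\ref{lIndependent} give
  \[
  120 \cdot [N^{\Sigma_5} : K(a,b)] = [N : K(a,b)] \le 224 < 240,
  \]
  which forces $N^{\Sigma_5} = K(a,b)$.
\end{proof}

\section{The case of arbitrary $n$} \label{sGeneral}

Let $n \ge 5$, and let $S$ range over the 5-subsets of $\{1,\ldots,n\}$.
We write $N_S \subseteq N$ for the field generated over $K$ by the
cross-ratios with support~$S$, and $a_S,b_S \in N_S$ for the invariants
$a,b$ of the five points indexed by~$S$. By Theorem~\ref{tFive}, the
extension $N_S/K(a_S,b_S)$ is Galois of degree~120. Every bijection
$S \to S'$ induces an isomorphism $N_S \to N_{S'}$ taking $(a_S,b_S)$ to
$(a_{S'},b_{S'})$.

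In lowest terms, the denominator of $a_S$ is a product of brackets with
indices in~$S$. Some bracket occurs, because $a_S$ is non-constant and
homogeneous of degree~0, and by symmetry all ten occur. The same holds
for~$b_S$. Consequently the $a_S$ are pairwise distinct, and so are
the~$b_S$. Moreover, the configurations at which they can all be
evaluated are exactly those in general position.

\begin{lemma} \label{lGlue}
  Let $\sigma$ be a $K$-embedding of $N$ into an algebraic closure
  $\overline{N}$, and let $\psi$ be a permutation of the 5-subsets.
  Assume that on each $N_S$ the map $\sigma$ is induced by a bijection
  $\pi_S \colon S \to \psi(S)$. Then $\sigma$ is induced by an element
  of~$\Sigma_n$.
\end{lemma}

\begin{proof}
  Take $S = \{i,j,k,l,m\}$ and $S' = \{i,r,k,l,m\}$ with $r \notin S$,
  and apply $\sigma$ to~\eqref{eqProduct}. The result is an identity
  $c = c'c''$ between cross-ratios, in which $c$ and $c'$ have the
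  centers $\pi_S(i)$ and $\pi_{S'}(i)$ and the different supports
  $\psi(S)$ and $\psi(S')$. By Lemma~\ref{lCenter},
  $\pi_S(i) = \pi_{S'}(i)$.

  Any two 5-subsets containing~$i$ are joined by a chain of such
  exchanges, so $\pi(i) := \pi_S(i)$ does not depend on the choice of
  $S \ni i$. The map $\pi$ is injective, since any two indices lie in a
  common~$S$. Thus $\pi \in \Sigma_n$. It agrees with $\sigma$ on all
  cross-ratios, and hence on $N$ by Lemma~\ref{lFirst}(a).
\end{proof}

\begin{theorem}[Boutin and Kemper] \label{tMain}
  Let $K$ be an infinite field of characteristic different from~$2$.
  Then $K(\underline{x})_0^{\Sigma_n \times \PGL_3}$ is generated over
  $K$ by the coefficients of
  \[
  F := \prod_{\substack{S \subseteq \{1,\ldots,n\} \\ |S| = 5}}
  \left(X - T_1 a_S - T_2 b_S\right) \in N[X,T_1,T_2].
  \]
\end{theorem}

\begin{proof}
  Let $L$ be the field generated over $K$ by the coefficients. Since
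  $\Sigma_n$ permutes the factors of $F$, we have
  $L \subseteq N^{\Sigma_n}$. The $a_S$ and the $b_S$ are simple roots
  of $F(X,1,0)$ and $F(X,0,1)$, respectively, so they are separable
  over~$L$. Hence every $N_S$ is finite and separable over~$L$, and so
  is their compositum~$N$. It therefore suffices to show that every
  $L$-embedding $\sigma \colon N \to \overline{N}$ fixes $N^{\Sigma_n}$
  pointwise.

  As $\sigma$ fixes $F$, it permutes the linear factors of~$F$. So there
  is a permutation $\psi$ of the 5-subsets with
  $\sigma(a_S) = a_{\psi(S)}$ and $\sigma(b_S) = b_{\psi(S)}$. The 120
  bijections $S \to \psi(S)$ induce 120 different embeddings of $N_S$
  which agree with $\sigma$ on $K(a_S,b_S)$. There are no others,
  because $[N_S : K(a_S,b_S)] = 120$. Thus $\sigma|_{N_S}$ is one of
  them. By Lemma~\ref{lGlue}, $\sigma$ is induced by an element of
  $\Sigma_n$, and so it fixes $N^{\Sigma_n}$ pointwise.
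\end{proof}

For $P$ in general position, let $F_P \in K[X,T_1,T_2]$ be obtained by
evaluating the coefficients of $F$ at~$P$. Knowing $F_P$ is the same as
knowing the multiset of the pairs $(a_S(P),b_S(P))$. We pass from
generators to reconstruction by the usual resolvent argument, which is
also the one used in~\cite{BK}, following~\cite{DK}.

\begin{cor}[Boutin and Kemper] \label{cReconstruct}
  There is a non-zero polynomial $f \in K[\underline{x}]$, homogeneous
  in the coordinates of each point, with the following property. If
  $f(P) \ne 0$, then $F_P$ is defined, and for every configuration $Q$
  with $F_Q = F_P$ there are $g \in \PGL_3$ and $\pi \in \Sigma_n$ such
  that $Q_i = g(P_{\pi(i)})$ for $i = 1,\ldots,n$.
\end{cor}

\begin{proof}
  Let $R$ be the $K$-algebra generated by the coefficients of~$F$. With
  one indeterminate $Y_c$ for each cross-ratio~$c$, form
  \[
  G := \prod_{\pi \in \Sigma_n} \Bigl(X - \sum_c Y_c\,\pi(c)\Bigr).
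  \]
  The coefficients of $G$ lie in $N^{\Sigma_n}$, which is the fraction
  field of $R$ by Theorem~\ref{tMain}. Choose $0 \ne h \in R$ such that
  $hG$ has coefficients in~$R$. Let $D$ be the product of the brackets
  $[i,j,k]$ with $i<j<k$, choose $e$ such that $D^e h$ is a polynomial,
  and put $f := D^{e+1}h$. It is homogeneous in the coordinates of each
  point, because $D$ and $h$ are.

  Suppose that $f(P) \ne 0$ and $F_Q = F_P$. Then $P$ and $Q$ are in
  general position, $h(P) \ne 0$, and every element of $R$ takes the
  same value at $P$ and at~$Q$. Applying this to $h$ and to the
  coefficients of $hG$ gives $G_Q = G_P$. In particular, the factor of
  $G_Q$ belonging to the identity equals the factor of $G_P$ belonging
  to some~$\pi$. This means that
  $c(Q) = c(P_{\pi(1)},\ldots,P_{\pi(n)})$ for all~$c$, and
  Lemma~\ref{lFirst}(b) provides~$g$.
\end{proof}

\begin{remark} \label{rTwo}
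  In characteristic~2, Boutin and Kemper~\cite[Remark~2.3(c)]{BK} take
  for $a$ and $b$ the second and fourth elementary symmetric functions
  of the 30 cross-ratios. Our proof covers this variant as well. Only
  Lemma~\ref{lIndependent} has to be checked again.

  Each row of~\eqref{eqTable} now sums to zero, so the cross-ratios form
  15 pairs $\{c,c+1\}$. Let $s_1$ and $s_2$ be the first two elementary
  symmetric functions of the 15 products $w = c^2+c$. The coefficients
  of $T^{28}$ and $T^{26}$ in $\prod_w (T^2+T+w)$ are
  \[
  a = \tbinom{15}{2} + s_1 = 1+s_1, \qquad
  b = \tbinom{15}{4} + \tbinom{14}{2}s_1 + s_2 = 1+s_1+s_2,
  \]
  so it suffices to consider $s_1$ and~$s_2$. Exactly three of the $w$
  have a pole at $x = 0$. Their polar parts are
  $\rho^2x^{-2} + \rho x^{-1}$ with $\rho = 1,y,z$. Since $y+z+yz = 0$,
  the coefficient of $x^{-4}$ in $s_2$ vanishes, and that of $x^{-3}$ is
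  $(1+y+z)(y+z+yz) - 3yz = yz$. Thus the leading terms of $s_1$ and
  $s_2$ are $(1+y+z)^2x^{-2}$ and $yz\,x^{-3}$. The field they generate
  contains $(yz)^2/(1+y+z)^6 \in K(y)$, which is non-zero but vanishes
  at $y = 0$, and so is not constant. The proof ends as in
  Lemma~\ref{lIndependent}, with the weights 2 and~3.
\end{remark}

\end{document}
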